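# A short proof that far-field data determine an interface and the obstacle buried behind it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang proved that the acoustic far-field pattern at one frequency determines a penetrable interface, an impenetrable obstacle inside it, and the mixed boundary condition on that obstacle. We give a short, self-contained proof. The usual sequence of point sources is replaced by one volume source, whose field has finite energy but tends to infinity at a boundary point. No uniform estimates, boundary integral equations or interior transmission problems are needed. The same argument finds both surfaces, and it requires only Lipschitz boundaries.

## 1. The theorem

A *scatterer* consists of the following data.

- Bounded open sets $D,\Omega_2\subset\mathbb R^3$ with Lipschitz boundaries $S_0=\partial D$ and $S_1=\partial\Omega_2$, such that $\overline{\Omega_2}\subset D$. The sets $\Omega_0=\mathbb R^3\setminus\overline D$ and $\Omega_1=D\setminus\overline{\Omega_2}$ are connected.
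- A dissection $S_1=\overline{\Gamma_0}\cup\overline{\Gamma_1}$ into disjoint relatively open sets, either of which may be empty. As usual, each is the complement in $S_1$ of the closure of the other.
- A continuous function $\lambda\ge0$ on $\Gamma_1$.

Fix constants $k_0,k_1,\lambda_0>0$, and let $\nu$ be the outward normal of $D$ and of $\Omega_2$. The plane wave $u^i(x)=e^{ik_0x\cdot d}$, $d\in\mathbb S^2$, produces the total field $u_d=u^i+u^s$ that solves

$$
\begin{aligned}
&\Delta u+k_j^2u=0&&\text{in }\Omega_j,\quad j=0,1,\\
&u_+=u_-,\qquad \partial_\nu u_+=\lambda_0\,\partial_\nu u_-&&\text{on }S_0,\\
&u=0\ \text{ on }\Gamma_0,\qquad \partial_\nu u+i\lambda u=0&&\text{on }\Gamma_1.
\end{aligned}\tag{1}
$$

The signs $+$ and $-$ denote exterior and interior traces. The scattered field $u^s$ is *radiating*, meaning that $r(\partial_ru^s-ik_0u^s)\to0$ as $r=|x|\to\infty$. Its far-field pattern is defined by

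$$u^s(r\hat x)=r^{-1}e^{ik_0r}\big(u^\infty(\hat x,d)+O(r^{-1})\big).$$

We work with weak solutions, which include the classical ones (§3.2). A tilde marks the objects that belong to a second scatterer.

**Theorem.** *Let $\lambda_0\neq1$. If two scatterers satisfy $u^\infty(\hat x,d)=\tilde u^\infty(\hat x,d)$ for all $\hat x,d\in\mathbb S^2$, then*

$$S_0=\tilde S_0,\qquad \Omega_2=\tilde\Omega_2,\qquad \Gamma_0=\tilde\Gamma_0,\qquad \Gamma_1=\tilde\Gamma_1,\qquad \lambda=\tilde\lambda .$$

For $C^2$ boundaries this is the main theorem of Liu and Zhang [10].

## 2. Earlier proofs and what is new

The standard method is due to Isakov [5] and was simplified by Kirsch and Kress [6]; see also Kirsch and Päivärinta [7]. One moves point sources towards a boundary point of one scatterer that lies outside the other. The limiting field has infinite energy, so the main work is to obtain estimates that are uniform in the source position.

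Liu and Zhang [10] obtain these estimates from a system of four boundary integral equations in weighted spaces, local Hölder estimates, and an auxiliary mixed boundary value problem. This determines $S_0$. For the obstacle and its boundary condition they invoke a separate theorem of Liu, Zhang and Hu [11]. Elschner and Hu [2] treat multilayered obstacles in two dimensions by analysing the singularity of the Green function.

The simplest earlier proof for the interface that I know is that of Yang, Zhang and Zhang [18], later extended by Wu and Yang [17]. It combines a sequence of point sources with two tools. The first is an a priori estimate for transmission problems with $L^p$ boundary data, proved by integral equations. The second is the well-posedness of an interior transmission problem on a small domain, which localizes an idea of Hähner [3].

That method also handles inhomogeneous interiors and the case $\lambda_0=1$, which are not part of the theorem above. For $\lambda_0=1$ and no buried obstacle, Liu, Hu, Xiang and Zhang [9] avoid the interior transmission problem, but still use a sequence of point sources.

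**What is new is the proof.** At the boundary point $p$ we place the single source $|x-p|^{-2}$, restricted to the exterior side of the surface. It has two useful properties.

- It belongs to $L^{6/5}$, so its field is an ordinary $H^1$ solution.
- Its Newtonian potential tends to infinity at $p$, because $|x-p|^{-3}$ is not integrable.

Equality of the far fields forces this field either to vanish on the surface or to have the boundary values of a solution of a Neumann problem. Such boundary values are bounded, which is a contradiction.

| | Liu–Zhang [10] | Yang–Zhang–Zhang [18] | This paper |
|---|---|---|---|
| Probe | sequence of point sources | sequence of point sources | one volume source |
| Direct problem | weighted and Hölder estimates | estimates for $L^p$ data | $H^1$ solvability |
| Boundary integral equations | yes | yes | no |
| Auxiliary problem to be solved | mixed problem | interior transmission problem | none |
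| Buried obstacle | quoted from [11] | needs a further argument | same argument |
| Boundaries | $C^2$ | $C^2$ | Lipschitz |

To my knowledge this source has not been used for the problem before. Three other ingredients are borrowed. Forming a combination of the two interior fields with controlled normal derivative is the device of [6, 10]. Identity (5) is a form of the mixed reciprocity relation [11, 15]. Lemma 4 is a standard regularity fact, which we prove by Stampacchia's truncation method [16].

Regularity theory of this kind has also been used in Ikehata's probe method [4, §2.2.4]. Lipschitz interfaces were treated by Mitrea and Mitrea [12] using Calderón–Zygmund theory, so I claim no priority for that generality.

## 3. Standard preliminaries

Apart from basic functional analysis and Sobolev calculus, we use only the following textbook facts. Fix $R$ so that both scatterers lie in $\{|x|<R\}$. Write $\langle\cdot,\cdot\rangle$ for the *bilinear* pairing on the sphere $|x|=R$.

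**(a)** On a bounded Lipschitz domain in $\mathbb R^3$, the space $H^1$ embeds continuously in $L^6$ and compactly in $L^2$. The trace map is bounded from $H^1$ into $L^4$ of the boundary [13, Ch. 2].

**(b)** Solutions of a Helmholtz equation with constant coefficients are analytic. A locally integrable function whose Laplacian is in $L^2_{\rm loc}$ belongs to $H^2_{\rm loc}$, and so is continuous in three dimensions.

**(c)** A radiating solution $w$ of $\Delta w+k_0^2w=0$ in a neighbourhood of $\{|x|\ge R\}$ satisfies

$$4\pi w^\infty(-d)=\langle\partial_ru^i,w\rangle-\langle u^i,\partial_rw\rangle .$$

If $w^\infty=0$, then $w=0$ for $|x|\geq R$. This last statement is Rellich's lemma. See [1, Ch. 2].

**(d)** Each $\phi\in H^{1/2}$ on the sphere is the trace of a unique radiating solution in $\{|x|>R\}$. Let $T\phi$ be its radial derivative on the sphere. Then $T:H^{1/2}\to H^{-1/2}$ is bounded and symmetric, and

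$$\operatorname{Re}\langle T\phi,\bar\phi\rangle\le0<\operatorname{Im}\langle T\phi,\bar\phi\rangle\qquad(\phi\ne0).$$

See [14, §2.6].

Let $O$ be $D$ or $\Omega_2$. By the definition of a Lipschitz boundary [8, Ch. 3], each $p\in\partial O$ has arbitrarily small cylindrical neighbourhoods $B$ such that

$$B^-=B\cap O\qquad\text{and}\qquad B^+=B\setminus\overline O$$

are connected Lipschitz domains, and $B^+$ contains an open cone with vertex $p$. We call $B$ a *box at $p$* and write $\Sigma=B\cap\partial O$. Boxes are always taken so small that $\overline B$ lies in $\{|x|<R\}$ and meets only one of $S_0,S_1$.

### 3.1. Unique continuation

Put $(\gamma,k)=(1,k_0)$ outside $D$ and $(\gamma,k)=(\lambda_0,k_1)$ in $D$. Let

$$L=\nabla\cdot\gamma\nabla+\gamma k^2,\qquad E=\mathbb R^3\setminus\overline{\Omega_2}=\Omega_0\cup S_0\cup\Omega_1 .$$

The set $E$ is connected. The first two lines of (1) say that $Lu=0$ weakly in $E$.

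**Lemma 1.** *Let $G\subset E$ be open and connected, and let $w\in H^1_{\rm loc}(G)$ satisfy $Lw=0$. If $w$ vanishes on a nonempty open subset of $G$, then $w=0$ in $G$.*

*Proof.* Let $Z$ be the largest open subset of $G$ on which $w=0$. It suffices to show that each $p\in G\cap\overline Z$ lies in $Z$. If $p\notin S_0$, this follows from analyticity.

If $p\in S_0$, take a box $B\subset G$ at $p$. The set $Z$ meets one of the halves $B^\pm$, so $w$ vanishes on that half by analyticity. We may therefore replace the coefficients on that half by those of the other half without affecting the weak equation. Then $w$ is analytic in $B$, and so vanishes there. ∎

### 3.2. The direct problem

Let $U=E\cap\{|x|<R\}$. Let $V$ be the Hilbert space of all $\varphi\in H^1(U)$ that vanish a.e. on $S_1\setminus\Gamma_1$ and satisfy

$$\|\varphi\|_V^2:=\|\varphi\|_{H^1(U)}^2+\int_{\Gamma_1}\lambda|\varphi|^2<\infty .$$

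Define a bounded *symmetric* bilinear form on $V$ by

$$a(u,\varphi)=\int_U\gamma\,(\nabla u\cdot\nabla\varphi-k^2u\varphi)-i\lambda_0\int_{\Gamma_1}\lambda u\varphi-\langle Tu,\varphi\rangle .\tag{2}$$

**Lemma 2.** *For each bounded linear functional $\ell$ on $V$ there is exactly one $u\in V$ with $a(u,\cdot)=\ell$.*

*Proof.* Let $a_0(u,\varphi)=a(u,\varphi)+2\int_U\gamma k^2u\varphi$. By (d),

$$\operatorname{Re}\big[(1+i)\,a_0(u,\bar u)\big]\ge c\|u\|_V^2$$

for some $c>0$. By (a), $a-a_0$ is compact. The Lax–Milgram lemma and the Fredholm alternative therefore reduce the claim to uniqueness.

Suppose $a(u,\cdot)=0$. Then $\operatorname{Im}a(u,\bar u)=0$, so $u=0$ on the sphere by (d), and hence $Tu=0$. The extension of $u$ by zero to $\{|x|>R\}$ then solves $Lu=0$ in $E$. Lemma 1 gives $u=0$. ∎

The weak form of (1) is

$$a(u_d,\varphi)=\langle\partial_ru^i-Tu^i,\varphi\rangle\qquad(\varphi\in V),\tag{3}$$

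where $u_d-u^i$ is continued to $\{|x|>R\}$ as a radiating solution.

A classical solution in the sense of [10] is $C^1$ up to the boundary in $\Omega_0$ and in $\Omega_1$. It lies in $V$, since it vanishes on $\overline{\Gamma_0}$ and $\lambda|u|^2=|u\,\partial_\nu u|$ is bounded on $\Gamma_1$. By Green's formula it satisfies (3), so it equals $u_d$.

A *source* is a function $f\in L^{6/5}(U)$ that vanishes near the sphere $|x|=R$. We extend it by zero. By (a) and Lemma 2, it has a field $u_f\in V$ defined by

$$a(u_f,\varphi)=\int_U f\varphi\qquad(\varphi\in V).\tag{4}$$

We continue $u_f$ as a radiating solution, so that $-Lu_f=f$ in $E$. The symmetry of $a$ and $T$, together with (c), gives

$$\int_U fu_d=a(u_f,u_d)=a(u_d,u_f)=\langle\partial_ru^i,u_f\rangle-\langle u^i,Tu_f\rangle=4\pi u_f^\infty(-d).\tag{5}$$

**Lemma 3.** *Suppose that two scatterers have the same far-field patterns. Let $G\subset E\cap\tilde E$ be a connected open set that contains $\{|x|\ge R\}$ and on which $(\gamma,k)=(\tilde\gamma,\tilde k)$. Then $u_d=\tilde u_d$ in $G$ for every $d$. Moreover, $u_f=\tilde u_f$ in $G$ for every source $f$ that vanishes outside $G$.*

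*Proof.* The difference $w=u_d-\tilde u_d$ solves $Lw=0$ in $G$ and is radiating with zero far field. It vanishes in $G$ by Rellich's lemma and Lemma 1. Now (5) gives $u_f^\infty=\tilde u_f^\infty$, so the same argument applies to $u_f-\tilde u_f$. ∎

### 3.3. Solutions of the Neumann problem are bounded

**Lemma 4.** *Let $B$ be a box at $p$. Suppose that $w\in H^1(B^-)$, $F\in L^2(B^-)$ and $g\in L^4(\Sigma)$ satisfy*

$$\int_{B^-}\nabla w\cdot\nabla\varphi=\int_{B^-}F\varphi+\int_\Sigma g\varphi\qquad(\varphi\in C_c^\infty(B)).$$

*Then the trace of $w$ on $\Sigma$ is essentially bounded near $p$.*

*Proof.* Taking real and imaginary parts, we may assume that all functions are real. Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $p$, and put $v=\chi w$. Testing with $\chi\varphi$ and integrating by parts gives

$$\int_{B^-}(\nabla v\cdot\nabla\varphi+v\varphi)=\int_{B^-}F_1\varphi+\int_\Sigma g_1\varphi ,$$

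where

$$F_1=\chi F-2\nabla\chi\cdot\nabla w-w\Delta\chi+v\in L^2(B^-),\qquad g_1=\chi g+w\,\partial_\nu\chi\in L^4(\Sigma).$$

This holds for smooth $\varphi$, and by density for all $\varphi\in H^1(B^-)$.

Let $\mu$ be the finite measure given by volume on $B^-$ plus area on $\Sigma$. For $t\ge0$ put $m(t)=\mu\{v>t\}$ and take $\varphi=(v-t)_+$. Hölder's inequality and (a) give

$$\|\varphi\|_{H^1}^2\le\|F_1\|_{L^2}\|\varphi\|_{L^6}\,m^{1/3}+\|g_1\|_{L^4(\Sigma)}\|\varphi\|_{L^4(\Sigma)}\,m^{1/2}\le C\,m^{1/3}\|\varphi\|_{H^1},$$

with $C$ independent of $t$. Hence

$$H(t):=\int_t^\infty m(s)\,ds=\int\varphi\,d\mu\le\|\varphi\|_{L^4(\mu)}\,m(t)^{3/4}\le C'\,m(t)^{13/12}.$$

Since $H'=-m$ a.e., we get $(H^{1/13})'\le-c<0$ a.e. on the set where $H>0$. So $H(t)=0$ for some finite $t$, which means that $v\le t$ $\mu$-a.e. The same argument applies to $-v$. ∎

## 4. Proof of the theorem

We run Steps 1–3 twice. In round $j=0$ we put $(O,\tilde O)=(D,\tilde D)$. In round $j=1$, when $D=\tilde D$ is already known, we put $(O,\tilde O)=(\Omega_2,\tilde\Omega_2)$. In each round we assume that $O\ne\tilde O$ and derive a contradiction.

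### Step 1. An accessible boundary point

The exteriors $A=\mathbb R^3\setminus\overline O$ and $\tilde A=\mathbb R^3\setminus\overline{\tilde O}$ are connected. They are distinct, because a Lipschitz open set is the interior of its closure. Let $G$ be the unbounded component of $A\cap\tilde A$. In both rounds, $G$ satisfies the hypotheses of Lemma 3.

After exchanging the scatterers if necessary, we have $G\ne\tilde A$. Since $\tilde A$ is connected, there is a point $p\in\tilde A\cap\partial G$. As $G$ is a component of the open set $A\cap\tilde A$, the point $p$ is not in $A$. Thus $p\in\partial O=S_j$.

Take a box $B\subset\tilde A$ at $p$. Its outer half $B^+$ is connected, lies in $A\cap\tilde A$, and meets $G$. Therefore

$$B^+\subset G\cap\Omega_j,\qquad B\subset\tilde\Omega_j .\tag{6}$$

The set $\Gamma_0\cup\Gamma_1$ is dense in $S_1$. In round $1$ we may therefore move $p$ within $\Sigma$ and pass to a smaller box at the new point, so that $\overline\Sigma\subset\Gamma_0$ or $\overline\Sigma\subset\Gamma_1$. This preserves (6).

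### Step 2. The source

Put

$$h(x)=|x-p|^{-2}\,\mathbf 1_{B^+}(x),\qquad f=\gamma h .$$

Then $f\in L^{6/5}$, because $12/5<3$. Write $u=u_f$ and $\tilde u=\tilde u_f$. By Lemma 3,

$$u=\tilde u\ \text{ in }B^+,\quad\text{and hence also on }\Sigma .\tag{7}$$

By (6), the second medium is homogeneous in $B$. So $\tilde u\in H^1(B)$ satisfies

$$\int_B(\nabla\tilde u\cdot\nabla\varphi-k_j^2\tilde u\varphi)=\int_{B^+}h\varphi\qquad(\varphi\in C_c^\infty(B)).\tag{8}$$

Consider the Newtonian potential

$$N(x)=\int_{B^+}\frac{dy}{4\pi|x-y|\,|y-p|^2}.$$

It is continuous away from $p$ and satisfies $-\Delta N=h$. By (8), $\Delta(\tilde u-N)=-k_j^2\tilde u\in L^2(B)$, so $\tilde u-N$ is continuous in $B$. Since $B^+$ contains a cone with vertex $p$, Fatou's lemma gives

$$\liminf_{x\to p}N(x)\ge\int_{B^+}\frac{dy}{4\pi|y-p|^3}=\infty .$$

Thus $\tilde u$ is continuous in $B\setminus\{p\}$, and

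$$|\tilde u(x)|\to\infty\qquad\text{as }x\to p.\tag{9}$$

### Step 3. The contradiction

We show that the trace of $\tilde u$ on $\Sigma$ is essentially bounded near $p$, contrary to (9). There are three cases. Throughout, $\varphi\in C_c^\infty(B)$ is arbitrary.

*Interface ($j=0$).* Subtract (8) from equation (4) for $u$. The integrals over $B^+$ cancel by (7), leaving

$$\int_{B^-}\nabla(\lambda_0u-\tilde u)\cdot\nabla\varphi=\int_{B^-}(\lambda_0k_1^2u-k_0^2\tilde u)\,\varphi .$$

By Lemma 4 with $g=0$, the trace of $\lambda_0u-\tilde u$ is bounded near $p$. By (7), this trace equals $(\lambda_0-1)\tilde u$. Since $\lambda_0\ne1$, the trace of $\tilde u$ is bounded near $p$.

*Dirichlet part ($j=1$, $\overline\Sigma\subset\Gamma_0$).* Here $\tilde u=u=0$ on $\Sigma$, by (7).

*Impedance part ($j=1$, $\overline\Sigma\subset\Gamma_1$).* Divide (4) by $\lambda_0$ and subtract it from (8). By (7), what remains is

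$$\int_{B^-}\nabla\tilde u\cdot\nabla\varphi=k_1^2\int_{B^-}\tilde u\varphi-i\int_\Sigma\lambda\tilde u\varphi .$$

The function $\lambda$ is bounded on $\overline\Sigma$, so $\lambda\tilde u\in L^4(\Sigma)$ by (a). By Lemma 4, the trace of $\tilde u$ is bounded near $p$.

Each case contradicts (9). Hence $D=\tilde D$ and $\Omega_2=\tilde\Omega_2$.

### Step 4. The boundary condition

Fix a direction $d$. Lemma 3 with $G=E$ gives $u_d=\tilde u_d$ in $E$. For a box $B$ with $\overline\Sigma\subset\Gamma_1$, equation (3) reads

$$\int_{B^+}(\nabla u_d\cdot\nabla\varphi-k_1^2u_d\varphi)=i\int_\Sigma\lambda u_d\varphi\qquad(\varphi\in C_c^\infty(B)).\tag{10}$$

We claim that $u_d$ cannot vanish a.e. on a nonempty open subset of $\Gamma_1$. Otherwise, choose such a box with $u_d=0$ on $\Sigma$. The extension of $u_d$ by zero to $B^-$ lies in $H^1(B)$, and by (10) it solves the Helmholtz equation in $B$. So it vanishes in $B$ by analyticity, and $u_d=0$ in $E$ by Lemma 1. This is impossible, since $|u_d|\to1$ at infinity.

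Now $u_d=\tilde u_d=0$ on $\tilde\Gamma_0$, so the claim gives $\Gamma_1\cap\tilde\Gamma_0=\emptyset$. As $\Gamma_1$ is open,

$$\Gamma_1\subset S_1\setminus\overline{\tilde\Gamma_0}=\tilde\Gamma_1 .$$

By symmetry $\Gamma_1=\tilde\Gamma_1$, and therefore $\Gamma_0=\tilde\Gamma_0$.

Finally, subtracting the identities (10) for the two scatterers gives $(\lambda-\tilde\lambda)u_d=0$ a.e. on $\Gamma_1$. By the claim, the open set $\{\lambda\ne\tilde\lambda\}$ is empty. This completes the proof. ∎

**Remark.** Round $0$ does not use that the two scatterers share $k_1$ or $\lambda_0$. The interface is therefore determined even when these constants are unknown, provided both transmission constants differ from $1$.
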